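\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\gM}{\mathfrak M}
\newcommand{\bd}{\mathbf d}
\newcommand{\Teich}{\operatorname{\sf Teich}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

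\begin{document}

\begin{center}
{\Large\bf MBM loci on hyperk\"ahler manifolds of K3${}^{[n]}$ type\\ in all dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Amerik and Verbitsky proved that a manifold of K3${}^{[n]}$ type with $n\leq 5$, together with an extremal curve class, deforms to a Hilbert scheme of a non-algebraic K3 surface with cyclic Picard group. We remove the bound on $n$ by allowing sheaves of higher rank. We find the least rank $m$ that works and prove the sharp bound $m(m+1)\leq n$. For every class other than the Hilbert--Chow one, we show that the MBM locus deforms to the locus of reducible vector bundles on a K3 surface without curves. It is smooth if and only if its codimension is at least $(n-1)/2$. We describe the smooth loci biregularly, and compute the connected components and fundamental groups in general.
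\end{abstract}

\tableofcontents

\section{Introduction}

The walls of the K\"ahler cone of an irreducible holomorphic symplectic (IHS) manifold are dual to rational curves of negative square. Each wall gives a birational contraction, whose exceptional set is called an MBM locus. On a K3 surface this is one smooth rational curve. For manifolds of K3${}^{[n]}$ type, the problem of listing the extremal classes and their loci goes back to Hassett and Tschinkel \cite{HT1}.

The classes are known by the work of Bayer and Macr\`i \cite{BM}, extended in \cite{BHT,Mo}. Knutsen, Lelli-Chiesa and Mongardi \cite{KLM} realized them by pencils on curves. Less is known about the loci. Bayer and Macr\`i \cite[\S14]{BM} cut them into pieces indexed by partitions of the Mukai vector, and found examples with many irreducible or connected components. Birational descriptions are given in \cite{HT2,KLM}; for divisorial contractions see also \cite[Lemma 4.7]{En}. Bakker and Lehn \cite{BL}, extending \cite{AS}, showed that the contracted variety is locally a quiver variety.

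Amerik and Verbitsky \cite{AV3} approached the problem through non-algebraic deformations. They proved that for $n\leq5$ one can keep an extremal class of type $(1,1)$ and reach the Hilbert scheme of a non-projective K3 surface with cyclic Picard group \cite[Theorem 5.5]{AV3}. From this they obtained the loci for $n=2$, and their birational types for $n=3$. They observed that the deformation statement fails for $n=6$. They asked whether the method extends to all dimensions, and whether the birational description can be sharpened.

This paper addresses both questions. A Hilbert scheme is a moduli space of sheaves of rank one, and the restriction on $n$ disappears once other ranks are allowed. Theorem \ref{rank} gives the deformation for every $n$ and every extremal class. It also determines the least possible rank $m$, which satisfies the sharp inequality
\[ m(m+1)\leq n. \]
Thus rank one suffices for $n\leq5$, rank two for $n\leq11$, rank three for $n\leq19$, and so on.

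As in \cite{AV3}, the class need not remain extremal on this deformation. Theorem \ref{bundles} repairs this by taking the rank large. Leave aside the Hilbert--Chow class, which is already extremal on a Hilbert scheme. Then the manifold deforms, with the class staying extremal, to a compact moduli space of vector bundles on a K3 surface without curves. There {\em the MBM locus is exactly the set of bundles having a subsheaf of intermediate rank}.

For the same classes we then describe the loci. Theorem \ref{smooth} says that an MBM locus $Z$ is smooth if and only if $2\codim Z\geq n-1$. In that case $Z$ is an explicit disjoint union of projective bundles over products of two manifolds of K3 type. This covers asymptotically three quarters of the classes, and in dimension six all of them except the Hilbert--Chow one. For singular loci we have no global biregular normal form on an arbitrary manifold. However, Theorem \ref{topology} computes their connected components and fundamental groups. At most one component is singular, and its fundamental group is free, of a rank which can be arbitrarily large.

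The idea is that all deformation invariants of the contraction depend only on a lattice $H$ of rank two with a marked vector, and we may choose how $H$ sits in the Mukai lattice of a K3 surface. One family of embeddings gives the non-algebraic models. Another gives the moduli of one-dimensional sheaves studied by Arbarello and Sacc\`a \cite{AS}, which we use for the last two theorems. The arithmetic and combinatorial arguments are collected in Section \ref{lattice}.

\section{Hyperk\"ahler manifolds and MBM classes}

Throughout, $M$ is of K3${}^{[n]}$ type with $n\geq2$, not necessarily projective, and $N=n-1$. A manifold {\bf of K3 type} is a point, a K3 surface, or a manifold of K3${}^{[k]}$ type for some $k$. For background on MBM classes see \cite{AV1,AV3}.

\subsection{Numerical invariants}

By \cite[\S9]{Ma}, $H^2(M,\Z)$ with its Beauville--Bogomolov--Fujiki form $q$ is the orthogonal complement of a primitive vector $v$ of square $2N$ in the Mukai lattice $\tilde\Lambda$, compatibly with parallel transport. Then $H_2(M,\Z)=\tilde\Lambda/\Z v$.

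Let $\alpha\in H_2(M,\Z)$ be primitive with $q(\alpha)<0$. The preimage $H\subset\tilde\Lambda$ of $\Z\alpha$ has signature $(1,1)$. It has a basis $v,w$ with
\[ w^2=2a,\qquad (v,w)=b,\qquad 0\leq b\leq N. \]
We have $q(\alpha)=2a-b^2/2N$, and the integers $a,b$ depend only on $\alpha$. Define $\theta:H\to\Z$ by $\theta(w)=1$, $\theta(v)=0$.

\begin{theorem}[\cite{Ma,BM,BHT,Mo}]\label{known}
Two such classes are related by parallel transport if and only if they have the same $(a,b)$. In particular $\alpha$ and $-\alpha$ are so related. The class $\alpha$ is MBM if and only if $a\geq-1$.
\end{theorem}

The first assertion is Markman's description of the monodromy combined with Eichler's criterion, as in \cite[\S3.4]{AV3}. The second is usually stated as the existence of $0\neq u\in H$ with $u^2\geq-2$ and $0\leq(u,v)\leq N$. Given such $u$, the triangle with vertices $0,u,v$ contains a lattice point $u'$ forming a basis with $v$. Both $u'$ and $v-u'$ have square at least $-2$, and one of them can serve as $w$.

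From now on $\alpha$ is MBM. It is a {\bf Hilbert--Chow class} if $(a,b)=(0,1)$. Equivalently, $(v,f)=1$ for some isotropic $f\in H$.

\subsection{The effective monoid}\label{monoid}

A {\bf root} is a non-zero $u\in H$ with $u^2\geq-2$. The lines orthogonal to the vectors of square $-2$ cut the positive cone of $H_\R$ into chambers. Fix an open chamber $\mathcal C$ whose closure contains $v$, and call a root {\bf positive} if it pairs positively with $\mathcal C$. We choose $\mathcal C$ so that $w$ is positive, and so is $v-2w$ if it is a root. This is a condition only when one of these two vectors is orthogonal to $v$.

Let $\Gamma$ be the monoid generated by the positive roots. We call $u\in\Gamma$ {\bf nef} if $(u,\Gamma)\geq0$. The vector $v$ is nef.

The monoid $\Gamma$ contains every lattice point $x$ of the cone $\R_{\geq0}\Gamma$. This is clear if $x^2\geq0$. Otherwise $x$ lies in the cone spanned by $v$ and a positive root $s$ of square $-2$. Then $x$ is a sum of non-zero lattice points of the triangle $0,v,s$, and these are positive roots.

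Hence the theory of two-dimensional cones applies \cite[\S\S1.6, 4.1]{Od}. The indecomposable elements of $\Gamma$, or {\bf atoms}, form a sequence $(e_i)$ ordered by slope and indexed by an interval of $\Z$. They are computed by a continued fraction, and have the following properties.
\begin{itemize}
\item Consecutive atoms form a basis of $H$. Every element of $\Gamma$ is uniquely a non-negative combination of two consecutive atoms.
\item The linear function equal to $1$ on $e_i$ and $e_{i+1}$ is at least $1$ on $\Gamma\setminus\{0\}$.
\item The sum $e_{i-1}+e_{i+1}$ is an integer multiple of $e_i$.
\end{itemize}
The primitive vector $v=w+(v-w)$ is not an atom. So we can number the atoms in such a way that
\begin{equation}\label{standard}
v=m_0e_0+m_1e_1,\qquad m_0,m_1\geq1,
\end{equation}
with $\theta(e_i)>0$ for $i\leq0$ and $\theta(e_i)<0$ for $i\geq1$.

\subsection{Sheaves on K\"ahler K3 surfaces}\label{sheaves}

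Let $S$ be a K3 surface and $v=(r,\xi,s)$ a Mukai vector of square $2N$, with $r\geq1$ coprime to $\xi\in\Pic S$. Let $\omega$ be a $v$-generic K\"ahler class. Perego and Toma \cite[Theorem 1.1]{PT} proved that the moduli space $M_\omega(S,v)$ of slope-stable sheaves is a compact connected holomorphically symplectic manifold. For $r=1$ it is the Hilbert scheme.

These manifolds form a smooth proper family under small deformations of $(S,\xi,\omega)$; compare \cite{Pe}. Indeed, genericity and stability are open conditions \cite{To}. The relative moduli space is smooth over the base, because the traceless $\Ext^2$ vanishes and the determinant deforms. Finally, its fibres are compact and connected.

It follows that $M_\omega(S,v)$ is K\"ahler when $(S,\omega)$ is close to a projective surface with a generic polarization. It also follows, from the projective case, that whenever it is K\"ahler it is of K3${}^{[n]}$ type, with $\tilde\Lambda=H^*(S,\Z)$ as a Hodge structure. By a {\bf moduli space of sheaves of rank $r$} we mean such a K\"ahler $M_\omega(S,v)$.

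\subsection{Quiver varieties}\label{quivers}

Let $u_1,\dots,u_k$ be positive roots, possibly repeated, with $(u_i,u_j)\geq0$ for $i\neq j$. Their quiver has $k$ vertices, $u_i^2/2+1$ loops at $i$, and $(u_i,u_j)$ edges between $i$ and $j$. Its symmetrized Euler form is minus the pairing of $H$.

For $\bd\in\Z_{>0}^k$, let $\gM_0(\bd)$ be the variety of semisimple representations of dimension $\bd$ of the preprojective algebra. If $\sum d_iu_i=v$, let $\gM_\theta(\bd)$ be the moduli space of representations with $\theta>0$ on all proper non-zero subrepresentations. Since $v$ is primitive, it is smooth, and projective over $\gM_0(\bd)$. The {\bf central fibre}, over the origin, consists of the nilpotent representations.

\begin{lemma}\label{quiver}
Suppose that $u=\sum d_iu_i$ is nef, $u^2>0$, and no isotropic $f\in H$ has $(u,f)=1$. Then $\gM_0(\bd)$ is irreducible and normal, and its general point is simple. If moreover $u=v$ and $\sum d_i\geq2$, the central fibre of $\gM_{\pm\theta}(\bd)$ is connected of positive dimension.
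\end{lemma}

\begin{proof}
Split the vertices into two non-empty sets, and write $u=u'+u''$ accordingly. If $(u',u'')\leq1$, then $u'^2=(u,u')-(u',u'')\geq-1$. Hence $u'^2\geq0$ by parity, and likewise $u''^2\geq0$. Now apply the Hodge index theorem. If $(u',u'')=0$, we get $u^2=0$. If $(u',u'')=1$, one of $u',u''$ is isotropic and has pairing $1$ with $u$. Therefore $(u',u'')\geq2$. In particular the quiver is connected, and $\bd$ is in the fundamental region.

By \cite[Theorems 1.2, 8.1]{CB1}, the zero fibre of the moment map is then irreducible with simple general point, apart from three cases:
\begin{itemize}
\item $\bd$ is isotropic;
\item there is a splitting as above with $(u',u'')=1$;
\item an affine Dynkin subquiver is joined to the rest by one edge, going from an extending vertex to a vertex of dimension one.
\end{itemize}
The first two are already excluded. In the third, the minimal imaginary root gives an isotropic $f$ with $(u,f)=1$. Normality is proved in \cite{CB2}.

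In this situation the non-simple points of $\gM_0(\bd)$ are singular \cite{LB,BS}. The last assertion follows from Zariski's main theorem for the resolution $\gM_{\pm\theta}(\bd)\to\gM_0(\bd)$.
\end{proof}

\section{Birational contractions and invariance by deformation}

\subsection{Invariance by deformation}

As in \cite{AV3}, $\Teich_\alpha$ is the space of deformations of $M$ on which $\alpha$ has type $(1,1)$. Its connected open subset $\Teich_\alpha^{\min}$ consists of those on which $\alpha$ is {\bf extremal}: it is positive on the K\"ahler cone, and $\alpha^\perp$ supports a wall of that cone. For $M\in\Teich_\alpha^{\min}$ there is a birational morphism $\pi:M\to\bar M$ onto a normal variety which contracts exactly the curves with class proportional to $\alpha$ \cite{BL,AV2}. The {\bf MBM locus} $Z$ is the whole exceptional set of $\pi$, with its reduced structure.

\begin{proposition}[\cite{BL,AV2}]\label{invariance}
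Any two members of $\Teich_\alpha^{\min}$ are related by a diffeomorphism identifying their MBM loci. They are also joined by a chain of families in which $\pi$ is analytically trivial, locally on its target.
\end{proposition}

\begin{proof}
The first assertion is \cite[Theorem 4.4]{AV3}. By \cite[Theorem 1.1]{BL}, $\pi$ deforms over a neighbourhood $T$ of any point of $\Teich_\alpha^{\min}$, and the family of targets is locally a product $V\times T$. Outside a subset of codimension at least four, $V$ has transversal Du Val singularities. There the crepant resolution is unique, so the coordinate vector fields of $T$ lift to it. Since $\pi$ is semismall \cite{Ka}, the lifts are defined outside codimension two, hence everywhere. Their flows trivialize the morphism.
\end{proof}

Thus smoothness of $Z$ is a deformation invariant. So is the property that a connected component of $Z$ is, via $\pi$, a $\P^r$-bundle over a product of manifolds of K3 type of given dimensions. Indeed, the bases form a smooth family of simply connected K\"ahler manifolds with $c_1=0$. Each is a product of irreducible factors by the Beauville--Bogomolov theorem, and its small deformations are products of deformations of the factors.

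\subsection{Smooth exceptional sets}

Let $M$ be projective and $Z_0$ an irreducible component of $Z$, of codimension $r$. By \cite{Wi,CMS}, $Z_0$ is coisotropic and $\pi(Z_0)$ has codimension $2r$. Moreover, the components of a general fibre of $\pi|_{Z_0}$ have normalization $\P^r$.

\begin{lemma}\label{equidim}
If $Z$ is smooth, every fibre of $\pi$ over $\pi(Z_0)$ is $\P^r$.
\end{lemma}

\begin{proof}
The fibres of $\pi$ are connected, so those over $\pi(Z_0)$ lie in $Z_0$. The general one is smooth, hence is $\P^r$. It is a leaf of the regular foliation of $Z_0$ given by the kernel of the symplectic form. By \cite[Corollary 2.11]{Ho}, a regular foliation with a compact rationally connected leaf comes from a submersion $f:Z_0\to Y$. The fibres of $f$ are $\P^r$, the manifold $Y$ is symplectic of dimension $2n-2r$, and $\pi|_{Z_0}$ factors through $Y$.

Suppose that some fibre of $\pi$ is larger than a fibre of $f$. It is rationally chain connected \cite{HM}, so $Y$ contains rational curves contracted in $\bar M$. Let $\gamma:\P^1\to Y$ be one of least degree. Its deformations do not break.

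We recall the standard estimate for such curves (compare \cite[\S4]{AV1}). Take a component of $\Hom(\P^1,Y)$ through $\gamma$, of dimension $h$, sweeping out $W\subset Y$. By bend-and-break, the curves through a general point of $W$ sweep out a subvariety of dimension $h-\dim W-1$. It lies in a fibre of the rational quotient of $W$, so it is tangent to the kernel of the symplectic form on $W$. That kernel has dimension at most $\dim Y-\dim W$. Hence $h\leq2n-2r+1$.

The pull-back of $Z_0$ by $\gamma$ is the projectivization of a sum of line bundles. The summand of largest degree gives a lift $\tilde\gamma$ such that all summands of $\tilde\gamma^*T_{Z_0/Y}$ have degree at most $0$. This bundle has at most $r$ independent sections. All deformations of $\tilde\gamma$ in $M$ are contracted by $\pi$, so they stay in $Z_0$. They therefore form a space of dimension at most $2n-r+1$. But a non-constant map $\P^1\to M$ moves in dimension at least $2n+1$ \cite{Ra,Wi}, a contradiction.
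\end{proof}

\section{MBM loci and sheaves on non-algebraic K3 surfaces}

Since $q(\alpha)<0$, the inequality $Nx^2-bx+a\leq0$ defines an interval $I\subset\R$ of positive length.

\begin{definition}
We write $m(\alpha)$ for the least denominator of a rational number in $I$.
\end{definition}

\begin{theorem}\label{rank}
Let $\alpha$ be an extremal class on a manifold $M$ of K3${}^{[n]}$ type, for any $n\geq2$, and put $m=m(\alpha)$.
\begin{description}
\item[(a)] Some deformation of $M$ within $\Teich_\alpha$ is a moduli space of sheaves of rank $m$ on a non-projective K3 surface with cyclic Picard group.
\item[(b)] No deformation within $\Teich_\alpha$ is a moduli space of sheaves of smaller rank on a non-projective K3 surface, whatever its Picard group.
\item[(c)] One has $m(m+1)\leq n$. For every $m\geq1$, equality holds for some $\alpha$.
\end{description}
\end{theorem}

Note that $m(\alpha)=1$ exactly when $a\leq0$. So Hilbert schemes account for only $2n-1$ of the roughly $n^2/12$ pairs $(a,b)$.

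Following B\u anic\u a and Le Potier \cite{BLP}, a torsion-free sheaf is {\bf reducible} if it has a non-zero subsheaf of smaller rank. On a non-algebraic surface this is a non-trivial condition.

\begin{theorem}\label{bundles}
Suppose that $\alpha$ is not a Hilbert--Chow class. Then some $M'\in\Teich_\alpha^{\min}$ is a moduli space of sheaves on a K3 surface $S$ with cyclic Picard group and no curves, with the following properties.
\begin{description}
\item[(a)] All sheaves in $M'$ are locally free.
\item[(b)] The MBM locus $Z'$ of $\alpha$ is the union of all compact curves in $M'$.
\item[(c)] A bundle belongs to $Z'$ if and only if it is reducible.
\end{description}
\end{theorem}

Both theorems use one construction. Let $\rho:H\to\Z$ be a surjection with $\rho(v)>0$, whose kernel is generated by a vector $d$ with $d^2\leq0$. Choose $p\in H$ with $\rho(p)=1$. Let $S$ be a K3 surface with $\Pic S=\Z L$ and $L^2=d^2$; it is not projective. The formulas
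\begin{equation}\label{embedding}
p\mapsto(1,0,-p^2/2),\qquad d\mapsto(0,L,-(p,d))
\end{equation}
embed $H$ isometrically in the Mukai lattice of $S$, and $\rho$ becomes the rank. The lattice of integral Hodge classes is
\[ \mathcal N=H\oplus\Z\phi,\qquad \phi=(0,0,-1),\qquad (\phi,h)=\rho(h)\quad(h\in H). \]
Since $v$ is primitive in $H$, its rank and first Chern class are coprime.

We take for $S$ a very general small deformation, preserving $L$, of a projective K3 surface. By Subsection \ref{sheaves}, for a suitable $\omega$ the manifold $M_\rho=M_\omega(S,v)$ is of K3${}^{[n]}$ type. The generator of $H/\Z v$ is a Hodge class on it, with invariants $(a,b)$. By Theorem \ref{known}, $M_\rho$ is a point of $\Teich_\alpha$.

\begin{proof}[Proof of Theorem \ref{rank}]
For $k>0$, the vector $kw-jv$ has non-positive square exactly when $j/k\in I$. Take $j/m\in I$ and put $\rho(w)=j$, $\rho(v)=m$. Then $M_\rho$ proves (a).

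Conversely, suppose that $H$ consists of Hodge classes on a non-projective K3 surface, and that $v$ has positive rank. The kernel of the rank on $H$ is generated by a primitive vector $kw-jv$ with $k>0$. Its square is that of its first Chern class, so it is non-positive. Thus $k\geq m$. Since $k$ divides the rank of $v$, we get (b). Part (c) is Proposition \ref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundles}]
By Lemma \ref{large} below, we can choose $\rho$ with $d^2<-2$, $\rho(v)>N$, and the following property.
\begin{equation}\label{star}
\text{If $u\in\mathcal N$ has positive rank, $u^2\geq-2$ and $(u,v)\leq v^2$, then $u\in\Gamma$.}
\end{equation}
Put $M'=M_\rho$. Since $L^2<-2$, the surface $S$ has no curves.

{\bf Proof of (b).} An MBM class of type $(1,1)$ on $M'$ comes from a non-zero $u\in\mathcal N$ with $u^2\geq-2$ and $|(u,v)|\leq N$. If $u$ had rank zero, it would be a multiple of $\phi$, contradicting $\rho(v)>N$. So $u\in H$, by \eqref{star} applied to $\pm u$. The K\"ahler cone is a chamber cut out by the MBM classes \cite{AV1}, so it is one of the halves into which $\alpha^\perp$ divides the positive cone. The sign of $\alpha$ is immaterial by Theorem \ref{known}, so we may regard $M'$ as a point of $\Teich_\alpha^{\min}$.

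The lattice $\Pic M'$ is negative definite. Some interior point of the wall $\alpha^\perp$ is therefore orthogonal to all of it. The class of a curve is non-negative on the wall and vanishes at that point, so it is proportional to $\alpha$. This proves (b).

{\bf Proof of (a).} Let $E$ be torsion-free with Mukai vector $v$. Any chain of saturated subsheaves of $E$ refines to a filtration with irreducible torsion-free quotients $F_i$. These are stable, so their Mukai vectors satisfy $u_i^2\geq-2$. By \eqref{star}, either $u_i\in\Gamma$ or $(u_i,v)>v^2$. Hence all $(u_i,v)$ are non-negative. Their sum is $v^2$, so all $u_i$ lie in $\Gamma$.

The double dual of $F_i$ is irreducible too, with Mukai vector $u_i-l\phi$ for some $l\geq0$. By \eqref{star}, $l=0$. So the $F_i$ and $E$ are locally free.

{\bf Bundles in $Z'$ are reducible.} The locus $Z'$ is covered by rational curves. A non-constant map $\P^1\to M'$ comes from a vector bundle $\mathcal E$ on $S\times\P^1$, since $H^2(\P^1,\mathcal O^*)=0$. Suppose that $\mathcal E$, up to a twist, is trivial on a general line $\{x\}\times\P^1$. The jumping lines form a divisor in $S$, which must be empty. Then $\mathcal E$ is pulled back from $S$, and the map is constant.

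So the general splitting type has summands of different degrees. The relative Harder--Narasimhan filtration gives a saturated subsheaf of $\mathcal E$ of intermediate rank. It is a subbundle outside codimension two, so it induces a subsheaf of the same rank in every $\mathcal E|_{S\times\{t\}}$.

{\bf Reducible bundles lie in $Z'$.} Let $E\in M'$ be reducible. Let $F_1,\dots,F_k$ be its distinct irreducible factors, with multiplicities $d_i$. A non-zero map between irreducible bundles is generically invertible. It is then invertible, because $S$ has no curves. So the iterated extensions of the $F_i$ form an abelian category $\mathcal A$ whose simple objects are the $F_i$, and $(u_i,u_j)=\dim\Ext^1(F_i,F_j)$ for $i\neq j$.

By the proof of (a) and the Jordan--H\"older theorem, the saturated subsheaves of an object of $\mathcal A$ of class $v$ are its subobjects in $\mathcal A$. We may assume $\omega\cdot L\neq0$. Then $\omega$-stability of such an object is $\theta$-stability or $(-\theta)$-stability, according to the sign of $\omega\cdot L$.

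The K\"ahler cone of $S$ is its positive cone, so it contains a class orthogonal to $L$. For this class the $F_i$ are stable of degree zero. By the Donaldson--Uhlenbeck--Yau theorem, $F=\bigoplus F_i$ has an anti-self-dual, hence hyperholomorphic, connection. The Dolbeault algebra of $\operatorname{End}F$ is then formal \cite{MO}. The quasi-isomorphisms come from the $\bar\partial\,\bar\partial_J$-lemma, and so respect the projectors onto the $F_i$.

Objects of $\mathcal A$ are given by nilpotent Maurer--Cartan matrices over this algebra. Over its cohomology $\Ext^*(F,F)$, the Maurer--Cartan equation is the preprojective relation, by Serre duality. We get an exact equivalence from the nilpotent representations of the preprojective algebra to $\mathcal A$. On Maurer--Cartan elements it is given by equivariant polynomial formulas, so it applies to families.

Thus the central fibre of $\gM_{\pm\theta}(\bd)$ maps holomorphically and injectively to $M'$, and its image contains $E$. By Lemma \ref{quiver}, this projective variety is connected of positive dimension. So $E$ lies on a compact curve, and $E\in Z'$ by (b).
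\end{proof}

\section{The structure of MBM loci}

In this section $M\in\Teich_\alpha^{\min}$ is arbitrary, and $Z$ is the MBM locus of $\alpha$. Put
\[ c=N-b,\qquad D=-(2w-v)^2=4b-8a-2N,\qquad r_k=\frac{2N+k^2D}{4}-1. \]
In particular $r_1=b-2a-1$.

\begin{theorem}\label{smooth}
Suppose that $\alpha$ is not a Hilbert--Chow class. The following are equivalent:
\begin{description}
\item[(i)] $Z$ is smooth;
\item[(ii)] $2\codim Z\geq n-1$;
\item[(iii)] $2b-4a>n$.
\end{description}
When they hold, the connected components $Z_k$ of $Z$ are indexed by the odd $k\geq1$ with $r_k+kc\leq n$. The contraction makes $Z_k$ a $\P^{r_k}$-bundle over a product of two manifolds of K3 type, of dimensions $n-r_k-kc$ and $n-r_k+kc$.
\end{theorem}

There are $n^2/12+O(n)$ pairs $(a,b)$ with $0\leq b\leq N$ and $-1\leq a<b^2/4N$. Condition (iii) holds for $n^2/16+O(n)$ of them, which is the proportion $3/4$ mentioned in the introduction. The case $n=3$ sharpens \cite[Corollary 5.7]{AV3}.

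\begin{corollary}
On any manifold of K3${}^{[3]}$ type, the MBM loci of the classes other than the Hilbert--Chow one are biregularly as follows:
\begin{description}
\item[(a)] $q(\alpha)=-3$: $\P^3$;
\item[(b)] $q(\alpha)=-9/4$: a $\P^2$-bundle over a K3 surface;
\item[(c)] $q(\alpha)=-2$: a $\P^1$-bundle over a fourfold of K3${}^{[2]}$ type;
\item[(d)] $q(\alpha)=-1$: a $\P^1$-bundle over a product of two K3 surfaces.
\end{description}
\end{corollary}

The next statement covers the singular loci too. It uses the atoms $e_i$ of Subsection \ref{monoid}.

\begin{theorem}\label{topology}
Suppose that $\alpha$ is not a Hilbert--Chow class.
\begin{description}
\item[(a)] Each expression $v=e_i+e_j$ with $j-i\geq2$ gives a connected component of $Z$. It is a projective bundle over a product of manifolds of K3 type of dimensions $e_i^2+2$ and $e_j^2+2$. There is exactly one other connected component $Z^\circ$.
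\item[(b)] The group $\pi_1(Z^\circ)$ is free. Consider the expressions $v=e_i+e_j+e_k$ with $i<j<k$. The rank of $\pi_1(Z^\circ)$ is the number of those with $j-i\geq2$ plus the number of those with $k-j\geq2$.
\end{description}
\end{theorem}

\begin{example}
For $n=15$ and $(a,b)=(3,14)$, the locus is the disjoint union of $\P^{15}$ and a $\P^7$-bundle over a product of two manifolds of K3${}^{[4]}$ type.
\end{example}

\begin{example}
Let $H$ have an orthogonal basis $p,d$ with $p^2=4t^2$ and $d^2=-4$, where $t\geq2$, and let $v=3p+d$. Then $n=18t^2-1$ and $(a,b)=(2t^2,12t^2)$. There are no vectors of square $-2$, and the atoms are $e_j=p+jd$ for $|j|\leq t$. So $Z$ is connected. The triples $(-j,0,j+1)$ with $1\leq j<t$ show that $\pi_1(Z)$ is free of rank at least $t-1$.
\end{example}

By Proposition \ref{invariance} and the paragraph after it, it suffices to prove both theorems on one member of $\Teich_\alpha^{\min}$.

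\subsection{A projective model}

Choose $\tau\in\mathcal C\cap H$, and a K3 surface $S_0$ with $\Pic S_0=H$ on which $\tau$ is ample. By Riemann--Roch, $\Gamma$ is the monoid of effective classes. Embed $H$ in the Mukai lattice of $S_0$ by
\[ u\mapsto(0,u,(\tau,u)). \]
For $u\in\Gamma$, let $\bar M(u)$ be the reduced moduli space of $\tau$-polystable sheaves with this Mukai vector. It is projective. It is non-empty, since it contains sums of line bundles on integral curves. All these sheaves have the same slope, and direct sum gives finite maps $\bar M(u)\times\bar M(u')\to\bar M(u+u')$.

Let $M_+(u)$ be the moduli space for a generic polarization close to $\tau$, and $g:M_+(u)\to\bar M(u)$ the natural morphism. We use the following known facts; see \cite{PR} and the references there. If $u$ is a primitive root, $M_+(u)$ is a manifold of K3 type of dimension $u^2+2$. If $f$ is primitive and isotropic, $M_+(kf)=\Sym^kM_+(f)$. If $u^2>0$, then $M_+(u)$ is irreducible and simply connected, of dimension $u^2+2$.

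We also use the main theorem of \cite{AS}. Near a polystable sheaf $\bigoplus F_i^{\oplus d_i}$, the space $\bar M(u)$ is analytically isomorphic to $\gM_0(\bd)$, for the quiver of the classes of the $F_i$. Stable sheaves correspond to simple representations. For $u=v$, the map $g$ corresponds to $\gM_{\pm\theta}(\bd)\to\gM_0(\bd)$.

\begin{proposition}\label{pieces}
For every non-zero $u\in\Gamma$, the space $\bar M(u)$ is irreducible and simply connected, of dimension at least $u^2+2$.
\end{proposition}

\begin{proof}
We use induction on $(\tau,u)$. Suppose that $(u,s)<0$ for a smooth rational curve $s$, and let $F$ be the unique point of $\bar M(s)$. For $E\in\bar M(u)$ we have $\chi(F,E)>0$, so $F$ is a summand of $E$. Thus $\bar M(u)$ is homeomorphic to $\bar M(u-s)$, and $(u-s)^2\geq u^2$. The case $u=s$ is trivial, so we may assume that $u$ is nef.

If $u^2=0$, then $u=kf$ for an elliptic pencil $f$. Its fibres are integral, because $H$ has rank two. Stability does not depend on the polarization, and $\bar M(u)$ is the $k$-th symmetric power of a K3 surface.

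Suppose that $u^2>0$ and that some isotropic vector has pairing $1$ with $u$. Then $H$ is unimodular, $S_0$ is elliptic with fibre $f$ and section $s$, and $u=s+kf$. No sheaf in $\bar M(s+jf)$ with $j\geq1$ is stable. Indeed, by openness of stability it is enough to consider a general point of $M_+(s+jf)$. It is supported on the section and $j$ distinct fibres. Its largest subsheaf and largest pure quotient supported on one of these fibres have Euler characteristics differing by at most one. The integer $(\tau,f)$ cannot lie strictly between them. So $\bar M(u)$ is homeomorphic to $\bar M(kf)$, which has dimension $2k=u^2+2$.

In the remaining case Lemma \ref{quiver} applies at every point. So $\bar M(u)$ is normal and the stable sheaves are dense in it. Hence $g$ is birational and surjective with connected fibres. It is therefore surjective on fundamental groups.
\end{proof}

Assume from now on that $\alpha$ is not Hilbert--Chow. Then the last case applies to $v$. Let $B\subset\bar M(v)$ be the set of non-stable sheaves. It is the union of the images of the spaces $\bar M(u)\times\bar M(v-u)$ with $u,v-u\in\Gamma\setminus\{0\}$, and it is non-empty. By Lemma \ref{quiver}, the exceptional set of $g$ is $g^{-1}(B)$.

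The determinant line bundles of the algebraic classes orthogonal to $H$ descend to $\bar M(v)$, since the stabilizers of polystable sheaves act trivially on them \cite[\S8.1]{HL}. So the curves contracted by $g$ are proportional to $\alpha$. As $\bar M(v)$ is projective, all curves proportional to $\alpha$ are contracted. We may therefore take
\[ M=M_+(v),\qquad \pi=g,\qquad Z=g^{-1}(B). \]

\begin{lemma}\label{twoatoms}
If $v=e+e'$ is a sum of two atoms, then $\bar M(e)\times\bar M(e')$ is a connected component of $B$. Its factors are manifolds of K3 type, and $Z$ is a $\P^r$-bundle over it, where $r=(e,e')-1$.
\end{lemma}

\begin{proof}
All sheaves in $\bar M(e)$ are stable, so $\bar M(e)=M_+(e)$, and the same holds for $e'\neq e$. A sum of two stable sheaves has no other decomposition. So the product maps bijectively onto a connected component of $B$. The local quiver has two vertices of dimension one, joined by $r+1$ edges. Its resolution is the contraction of the zero section of $T^*\P^r$, multiplied by a vector space. Hence the component is smooth, the bijection is an isomorphism, and $Z$ is a $\P^r$-bundle there.
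\end{proof}

\subsection{Proof of Theorem \ref{smooth}}

Condition (iii) means that $D\geq4$. It is also equivalent to $2r_1\geq n-1$.

{\bf First case: (iii) holds.} Define $\lambda:H\to\Z$ by $\lambda(w)=1$, $\lambda(v)=2$. By Lemma \ref{level}, $\lambda>0$ on $\Gamma\setminus\{0\}$. So every non-trivial decomposition of $v$ in $\Gamma$ consists of two atoms with $\lambda=1$. Moreover, a vector with $\lambda=1$ lies in $\Gamma$ if and only if it is a root. The vectors with $\lambda=1$ are
\[ u_k=\tfrac12\bigl(v+k(2w-v)\bigr),\qquad k\text{ odd}. \]
They satisfy
\[ u_k+u_{-k}=v,\qquad (u_k,u_{-k})=r_k+1,\qquad u_{\pm k}^2+2=n-r_k\mp kc. \]
Lemma \ref{twoatoms} now gives the stated description of $Z$. In particular $Z$ is smooth of codimension $r_1$, so (i) and (ii) hold.

{\bf Second case: (iii) fails.} By Proposition \ref{pieces},
\[ \dim B\geq w^2+(v-w)^2+4=2n-2r_1. \]
A component of $Z$ dominating a largest component of $B$ has codimension at most $r_1$. So (ii) fails.

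Next, $v-2w$ is a positive root, so $v=w+w+(v-2w)$ is a sum of three non-zero elements of $\Gamma$. Hence $m_0+m_1\geq3$ in \eqref{standard}. Let $y\in B$ be a sum of $m_0$ sheaves of class $e_0$ and $m_1$ sheaves of class $e_1$. We choose them pairwise non-isomorphic, except when their class has square $-2$.

The quiver at $y$ has loops only at vertices of dimension one. If there are $p$ loops in all, they split off a factor $\C^{2p}$ from the local model. For the remaining quiver $Q'$, which has no loops, the nilpotent variety is Lagrangian \cite[Theorem 12.3]{Lu}. So $\dim g^{-1}(y)=n-p$. If $Z$ were smooth, Lemma \ref{equidim} would give $\dim_yB=2p$.

On the other hand, $B$ is locally $\C^{2p}\times B'$, where $B'$ is the cone of non-simple points in the quiver variety of $Q'$. We show that $B'$ is more than a point. It suffices to find a simple representation of total dimension at least two whose dimension vector is strictly smaller than $\bd$.

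If $(e_0,e_1)\geq2$, take dimension one at a vertex of class $e_0$ and at a vertex of class $e_1$. Suppose that $(e_0,e_1)\leq1$. Neither of $\pm(e_0-e_1)$ lies in $\Gamma$, so $(e_0-e_1)^2\leq-4$. Thus $e_0^2+e_1^2\leq-2$. Since $H$ is hyperbolic, we get $\{e_0,e_1\}=\{s,f\}$ with $s^2=-2$, $f^2=0$, $(s,f)=1$.

Write $v=ks+lf$. Here $k\geq2$, as $\alpha$ is not Hilbert--Chow, and $l>2k$, as $v$ is nef and primitive. The quiver $Q'$ is a star with centre of dimension $k$ and $l\geq5$ leaves of dimension one. We take the minimal imaginary root of a subquiver $\tilde D_4$.

In both cases $\dim B'>0$, so (i) fails. \qed

\subsection{Proof of Theorem \ref{topology}}

Consider the finite set
\[ P=\{u\in\Gamma\ |\ v-u\in\Gamma,\ \theta(u)>0\}, \]
ordered by $u\leq u'$ when $u'-u\in\Gamma$. Let $|P|$ be its order complex. To a non-empty chain $\sigma=(u_1<\dots<u_k)$ attach the space
\[ B_\sigma=\bar M(u_1)\times\bar M(u_2-u_1)\times\dots\times\bar M(v-u_k). \]
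Omitting a vertex of $\sigma$ corresponds to taking the direct sum of two adjacent factors. Glue the products of the $B_\sigma$ with the simplices $|\sigma|$ along these maps. The result is a compact, locally contractible space $\mathcal B$, and we have surjections
\[ Z\longrightarrow B\longleftarrow\mathcal B\longrightarrow|P|. \]

We claim that all fibres of these three maps are connected and simply connected. For the first map this holds because $\bar M(v)$ has canonical singularities \cite{Ta}. The fibres of the third are the $B_\sigma$, to which Proposition \ref{pieces} applies.

The fibre of the second map over $y$ is the order complex of the poset of isomorphism classes of summands $x$ of $y$ with $\theta(x)>0$. Since $v$ is primitive, no stable summand of $y$ has $\theta=0$. Write $x_+$ for the sum of those stable summands of $x$ on which $\theta>0$. The order-preserving map $x\mapsto x_+$ satisfies $x\geq x_+\leq y_+$. So the fibre is contractible, and the claim follows.

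The fibres are compact polyhedra. By Smale's theorem \cite{Sm}, all three maps induce bijections on connected components and isomorphisms on their fundamental groups. Proposition \ref{shelling} computes these for $|P|$. Lemma \ref{twoatoms} describes the components of $Z$ which correspond to the isolated vertices. \qed

\section{Lattice computations}\label{lattice}

\begin{proposition}\label{bound}
The number $m=m(\alpha)$ satisfies $m(m+1)\leq n$. For each $m\geq1$, equality holds for some MBM class.
\end{proposition}

\begin{proof}
This is clear for $m=1$, with equality for $n=2$. Let $m\geq2$ and $j/m\in I$. Take the Farey parents $j_1/k_1<j/m<j_2/k_2$, so that $k_1+k_2=m$ and $j_2k_1-j_1k_2=1$. They lie outside $I$, on opposite sides of its midpoint $b/2N$. Hence
\[ p_1=k_1w-j_1v,\qquad p_2=j_2v-k_2w \]
have square at least $2$ and pair positively with $v$. The Hodge index theorem gives $(p_1,p_2)\geq3$. Since $v=k_2p_1+k_1p_2$, we obtain
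\[ N\geq k_1^2+k_2^2+3k_1k_2=m^2+k_1k_2\geq m^2+m-1. \]

For equality take $N=m^2+m-1$, $a=1$, $b=2m+1$. The reciprocals of the endpoints of $I$ are $(2m+1\pm\sqrt5)/2$. So $I$ contains $1/m$ and lies strictly between $0$ and $1/(m-1)$. Thus $m(\alpha)=m$.
\end{proof}

\begin{lemma}\label{large}
There is a surjection $\rho:H\to\Z$ with $d^2<-2$ and $\rho(v)>N$ for which the embedding \eqref{embedding} has property \eqref{star}.
\end{lemma}

\begin{proof}
Write $\rho=(t,\cdot)$. Let $t$ run through a sequence of primitive vectors of $H^*\cap\mathcal C$ whose directions converge to an irrational direction in $\mathcal C$. Then $T=\sqrt{t^2}$ tends to infinity, and so does $|\rho(h)|$ for each fixed non-zero $h\in H$. In particular $\rho(v)\to\infty$. Also $d^2=-|\det H|\,T^2\to-\infty$.

Use orthogonal coordinates on $H_\R$ with first basis vector $t/T$, so that the form is $x^2-y^2$. These coordinate systems converge. So $v=(v_0,v_1)$ satisfies $v_0-|v_1|\geq\varepsilon$ for a fixed $\varepsilon>0$.

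Let $u=h+k\phi$ be as in \eqref{star}, with $h=(x,y)$, and put $\kappa=kT$. Then $\rho(h)=Tx>0$, and
\[ u^2=(x+\kappa)^2-y^2-\kappa^2,\qquad (u,v)=(x+\kappa)v_0-yv_1. \]
Suppose that $k\neq0$. Then $(x+\kappa)^2\geq y^2+T^2-2$. If $x+\kappa>0$, we get $(u,v)\geq\varepsilon\sqrt{T^2-2}$, which exceeds $v^2$ for large $T$. If $x+\kappa<0$, then $\kappa\leq-T$ and
\[ -2\leq u^2=x(x+\kappa)+\kappa x-y^2\leq-Tx-y^2. \]
So $h$ lies in a fixed finite set, and $0<\rho(h)\leq2$. This too is impossible for large $T$.

Thus $k=0$, and $u$ is a root of $H$. It is positive because $(t,u)>0$.
\end{proof}

\begin{lemma}\label{level}
If $D\geq4$, the linear function with $\lambda(w)=1$, $\lambda(v)=2$ is positive on all positive roots.
\end{lemma}

\begin{proof}
Let $u$ be a positive root with $l=\lambda(u)\leq0$, and put $k=\theta(u)$. Then $2u-lv=k(2w-v)$. Here $k\neq0$ and $k\equiv l\pmod 2$. Taking squares gives
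\[ k^2D+2Nl^2+4|l|(u,v)=-4u^2\leq8. \]
Since $(u,v)\geq0$, this forces $k=\pm1$ and $l=-1$. So $u$ is $-w$ or $w-v$, and neither is positive.
\end{proof}

The last proof adapts the idea of shelling intervals of a monoid by normal forms of words, due to Peeva, Reiner and Sturmfels \cite{PRS}. Here the normal forms must also respect the half-plane $\theta>0$.

\begin{proposition}\label{shelling}
The complex $|P|$ consists of one isolated vertex for each expression $v=e_i+e_j$ with $j-i\geq2$, and one further component. That component is homotopy equivalent to a wedge of spheres. The number of circles among them is the number in Theorem \ref{topology}(b).
\end{proposition}

\begin{proof}
We consider words in the atoms. Call a pair of consecutive letters $e_ie_j$ {\em good} if $i=j$, or if $i$ is even and $|i-j|=1$. Call a word {\em normal} if all its consecutive pairs are good. Every $x\in\Gamma$ is the sum of exactly one normal word: write $x$ in terms of two consecutive atoms, and put the even one first.

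Order the words with a given sum as follows. Longer words come first. Among words of equal length, those with a smaller sum of squares of indices come first. Remaining ties are broken lexicographically, for a total order on indices in which the even ones precede the odd ones. Replacing a subword by an earlier word with the same sum makes the whole word earlier.

The normal word is the first word with sum $x$. Indeed, let $x=ke_i+le_{i+1}$, and let $\mu$ be the linear function equal to $1$ on $e_i$ and $e_{i+1}$. Any word with sum $x$ has length at most $\mu(x)=k+l$. Equality holds only if all its letters lie on the line $\mu=1$. On this line $e_j$ is an affine function of $j$, so the sum of the indices is fixed. The sum of their squares is then least exactly when they differ by at most one. Finally, the lexicographic order puts the even letters first.

A chain $\sigma$ in $P$ cuts $v$ into blocks $u_1,\ u_2-u_1,\ \dots,\ v-u_k$; the empty chain gives the single block $v$. Write each block as a normal word. The only normal words containing letters with both signs of $\theta$ are $e_0^ke_1^l$, and in these the positive letters come first. So all proper partial sums of the resulting word have $\theta>0$.

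It follows that the facets of $|P|$ are the words with sum $v$ whose proper partial sums all have $\theta>0$. It also follows that the word just constructed is the first facet containing $\sigma$.

For a facet $F$, let $R(F)$ be the set of its vertices which sit between two letters not forming a good pair. A face $\sigma\subset F$ lies in no earlier facet if and only if it cuts $F$ into normal words, that is, $\sigma\supset R(F)$. So our order is a shelling. By \cite[Theorem 4.1]{BW}, $|P|$ is homotopy equivalent to a wedge of spheres. There is one sphere of dimension $k-2$ for each facet with $k$ letters and no good pair.

For $k=2$ these facets are the words $e_ie_j$ with $i\leq0<j$ and $(i,j)\neq(0,1)$. They are the isolated vertices in the statement.

A word of three letters with sum $v$ is a facet exactly when its first letter has $\theta>0$ and its last letter has $\theta<0$. If a letter is repeated, its two copies are therefore adjacent and form a good pair. So let the indices be $i<j<k$. The facets with these letters are $e_ie_je_k$ and $e_je_ie_k$ if $j\leq0$. They are $e_ie_je_k$ and $e_ie_ke_j$ if $j\geq1$.

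The differences $j-i$ and $k-j$ cannot both be $1$, since then $v$ would be a multiple of $e_j$. If neither is $1$, neither facet has a good pair. If exactly one is $1$, exactly one of the two facets has a good pair. This gives the stated number of circles.
\end{proof}

\end{document}
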